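\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\title[A direct construction of spacetime Bartnik extensions]{A direct construction of extensions of spacetime Bartnik data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McCormick and Wolff extended Bartnik data $(\mathbb S^2,\gamma,H,P,0)$, with $\gamma$ of positive curvature and $H\ge|P|$ constant, to initial data sets that satisfy the dominant energy condition and contain no weakly trapped surfaces, provided that $H$ is small enough. We give a short proof of this theorem in which the whole extension is written down in one formula, using three cut-off functions. No gluing, bending or smoothing is involved, and the smallness assumption turns out to be unnecessary.

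The same formula gives an upper bound for the Bartnik mass which implies both of the estimates of McCormick and Wolff.
\end{abstract}

\maketitle

\section{Introduction}

An initial data set $(M,g,K)$ for the Einstein equations induces on a sphere $\Sigma\subset M$ with unit normal $\nu$ its \emph{Bartnik data} $(\Sigma,\gamma,H,P,\omega^\perp)$. These are the induced metric, the mean curvature, the function $\tr_\Sigma K$, and the one-form $K(\nu,\cdot)$ on $\Sigma$. Bartnik's quasi-local mass \cite{Bar89} is the infimum of the ADM mass over all asymptotically flat extensions of these data that obey the dominant energy condition (DEC) and do not hide $\Sigma$ behind a horizon. To bound it from above, or even to know that it is finite, one has to construct such extensions.

In the time-symmetric case $K\equiv0$, Mantoulidis and Schoen \cite{MS} did so by building a collar along which $\gamma$ becomes round and gluing it to a bent Schwarzschild manifold. Their method was adapted to data of constant positive mean curvature in \cite{CCMM,MWX,CM}, the last two of which need no smallness assumption on $H$ for the construction. Outside of time-symmetry, Lin \cite{Lin} treated stable marginally outer trapped surfaces, and McCormick and Wolff \cite{MW} treated data with $H$ and $P$ constant and $\omega^\perp\equiv0$.

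This article concerns the main theorem of \cite{MW}. Throughout, $r_o$ denotes the area radius and $\m_o$ the Hawking mass of the data, and $\alpha\ge0$, $\beta\in(0,1]$ are the constants of Miao and Xie \cite{MX18} that measure the roundness of $\gamma$ (see Section \ref{ssec-path}).

\begin{introthm}[Theorem \ref{thm-main}]\label{thm-A}
Let $(\Sigma,\gamma,H_o,P_o,0)$ be Bartnik data on a sphere, where $\gamma$ has positive scalar curvature and $H_o>0$ and $P_o$ are constants with $H_o\ge|P_o|$. Then the data admit a smooth extension $(M,g,K)$ that satisfies the DEC and contains no weakly trapped surface other than possibly $\partial M$. Outside of a compact set, $(M,g,K)$ is the time-symmetric slice of a Schwarzschild spacetime of mass greater than $\m_o$.
\end{introthm}

\begin{rem}
In \cite[Theorem 1 and Corollary 4.17]{MW}, an extension is obtained under the further assumptions $P_o\ne0$, $\m_o\ge0$ and $\alpha r_o^2H_o^2<4\beta$. Theorem \ref{thm-A} also contains the statement of the general existence result \cite[Theorem 4.12]{MW}. The exception for $\partial M$ is implicit in \cite{MW} and cannot be avoided, since the data make $\partial M$ weakly trapped exactly when $H_o=|P_o|$.
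\end{rem}

The proof in \cite{MW} follows the scheme of \cite{MS}. It uses comparison estimates for the ODE defining a collar, a gluing lemma and a bending lemma adapted to $K$, and a region-by-region exclusion of trapped surfaces. Gluing is delicate there because the DEC is a second order inequality for the warping function.

We instead take the area radius $r$ as the coordinate and prescribe the Hawking mass $m(r)$ of the leaves. The DEC then becomes a lower bound for $m'$, and trapped surfaces are excluded by $2m<r$. Moreover, $K$ drops out of the DEC wherever the shape of the leaves is not changing. We may therefore cut off $K$ next to the boundary, then slowly make the leaves round, and finally cut off $m'$. These three choices are the entire construction. Apart from standard formulas for hypersurfaces, the only facts we use are the uniformisation theorem and the solvability of the Poisson equation on a sphere.

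Several ingredients are known. Our form of $K$ is that of \cite[Section 3]{MW}, a special case of a class of Cabrera Pacheco and Wolff \cite{CW}, who work in the area radius and prove the monotonicity of the Hawking mass. The use of $m(r)$ as an unknown is classical in spherical symmetry \cite{MiSh}, and $m$ is an affine function of $r$ along the collars of \cite{MX18}, as it is on part of our extension. Moving slowly through a path of metrics along a cone is a familiar device in time-symmetry \cite{SWWZ,MX19,MP}. Finally, $P$ is removed across a thin collar in \cite[Section 6]{MW}, following \cite{Lin}, under a lower bound on the curvature of $\gamma$. Our contribution is to combine these ideas so that nothing remains to be glued.

The mass of the extension is explicit, which leads to the following estimate. We write $\cH_o^2=H_o^2-P_o^2$.

\begin{introthm}[Theorem \ref{thm-mass}]\label{thm-B}
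For data as in Theorem \ref{thm-A} and any $\lambda$ with $\frac14r_o^2\cH_o^2\le\lambda<\beta$, the Bartnik mass satisfies
\[
\m_B\le\m_o+\frac{r_o}{2}(1-\lambda)\left(\exp\sqrt{\frac{\alpha\lambda}{2(\beta-\lambda)}}-1\right).
\]
\end{introthm}

The choices $\lambda=\frac14r_o^2H_o^2$ and $\lambda=\frac14r_o^2\cH_o^2$ imply Theorems 2 and 3 of \cite{MW} respectively, the latter without its hypothesis $R_\gamma>\frac32\cH_o^2$ (Corollary \ref{cor-mass}).

The paper is organised as follows. Section \ref{sec-prelim} fixes conventions, and Section \ref{sec-class} computes the constraints for our class of initial data. Theorem \ref{thm-A} is proved in Section \ref{ssec-main}. In Section \ref{ssec-profile} we show that the method retains the freedom, available in \cite{MW}, to prescribe the radial profile of $K$. Section \ref{sec-mass} contains the mass estimates.

\section{Preliminaries}\label{sec-prelim}

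\subsection{Initial data sets and the Bartnik mass}

Our conventions are those of \cite{MW}. An initial data set $(M,g,K)$ is a Riemannian $3$-manifold with a symmetric $2$-tensor $K$. Its energy and momentum densities are given by
\[
2\mu=R_g+(\tr_gK)^2-|K|_g^2,\qquad J=\dive_g\big(K-(\tr_gK)g\big),
\]
and the DEC is the inequality $\mu\ge|J|_g$. For a closed surface $S\subset M$ with unit normal $\nu$, we set $H=\dive_S\nu$, $P=\tr_SK$ and $\cH^2=H^2-P^2$. We call $S$ \emph{weakly trapped} if $\cH^2\le0$ at each of its points. This includes marginally outer and inner trapped surfaces ($H\pm P\equiv0$) and generalised apparent horizons ($\cH^2\equiv0$). The Hawking mass of $S$ is
\[
\m_H(S)=\sqrt{\frac{|S|}{16\pi}}\left(1-\frac1{16\pi}\int_S\cH^2\right).
\]

An \emph{extension} of given Bartnik data is an initial data set whose boundary carries these data with respect to the normal pointing into $M$. It is \emph{admissible} if it is asymptotically flat, satisfies the DEC, and has no generalised apparent horizon enclosing $\partial M$, apart from possibly $\partial M$ itself. The \emph{Bartnik mass} $\m_B$ is the infimum of the ADM masses of admissible extensions.

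From now on we fix data as in Theorem \ref{thm-A} and write
\begin{equation}\label{eq-q}
|\Sigma|_\gamma=4\pi r_o^2,\qquad q=\tfrac14r_o^2\cH_o^2\ge0,\qquad \m_o=\tfrac12r_o(1-q).
\end{equation}

\subsection{Paths of metrics}\label{ssec-path}

The next lemma is standard \cite[Lemma 1.2]{MS}. We recall its proof, which uses Moser's method \cite{Mos}. Gauss curvature is denoted by $\kappa$ and derivatives in $s$ by a dot.

\begin{lem}\label{lem-path}
There is a smooth path of metrics $\gamma(s)$, $s\in[0,1]$, of positive curvature such that $\gamma(0)=\gamma$, $\gamma(1)$ is round, and $\tr_{\gamma(s)}\dot\gamma(s)=0$.
\end{lem}

\begin{proof}
By uniformisation, $\gamma=e^{2w}\gamma_*$ with $\kappa_{\gamma_*}=1$. Let $h(s)=c(s)e^{2(1-s)w}\gamma_*$, where the constant $c(s)>0$ keeps the area fixed. The curvature of $h(s)$ is a positive multiple of $s+(1-s)e^{2w}\kappa_\gamma>0$. As the area is fixed, $\Delta_h\psi_s=-\frac12\tr_h\dot h$ has a unique solution of mean zero, and it is smooth in $s$. Let $\phi_s$ be the flow of $\nabla^h\psi_s$ and put $\gamma(s)=\phi_s^*h(s)$. Then $\tr_{\gamma(s)}\dot\gamma(s)=(\tr_h\dot h+2\Delta_h\psi_s)\circ\phi_s=0$.
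\end{proof}

We fix any path with these properties and, following \cite{MX18}, put
\[
\alpha=\tfrac14\max_{[0,1]\times\Sigma}|\dot\gamma(s)|^2_{\gamma(s)},\qquad
\beta=r_o^2\min_{[0,1]\times\Sigma}\kappa_{\gamma(s)}.
\]
Every $\gamma(s)$ has area $4\pi r_o^2$, so $0<\beta\le1$ by the Gauss--Bonnet theorem.

\section{A class of initial data sets with prescribed Hawking mass}\label{sec-class}

Let $m,x\colon[r_o,\infty)\to\R$ and $s\colon[r_o,\infty)\to[0,1]$ be smooth functions with
\begin{equation}\label{eq-cond}
m(r_o)=\m_o,\quad x(r_o)=\tfrac12r_oP_o,\quad s(r_o)=0,\quad 2m(r)<r\ \text{ for }r>r_o.
\end{equation}
We call $x$ the \emph{profile}, and primes denote derivatives in $r$. Set
\[
\sigma_r=r_o^{-2}\gamma(s(r)),\qquad V=1-\frac{2m}{r}+x^2.
\]
The function $V$ is positive for $r>r_o$, and $V(r_o)=\frac14r_o^2H_o^2$ is positive too. Hence
\begin{equation}\label{eq-ansatz}
g=\frac{dr^2}{V}+r^2\sigma_r,\qquad K=x'\,\frac{dr^2}{V}+xr\,\sigma_r
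\end{equation}
define smooth initial data on $M=[r_o,\infty)\times\Sigma$, up to and including the boundary.

\begin{lem}\label{lem-constraints}
The initial data set \eqref{eq-ansatz} is an extension of $(\Sigma,\gamma,H_o,P_o,0)$. The leaves $\Sigma_r=\{r\}\times\Sigma$ satisfy
\begin{equation}\label{eq-leaves}
H=\frac{2\sqrt V}{r},\qquad P=\frac{2x}{r},\qquad \cH^2=\frac4{r^2}\Big(1-\frac{2m}{r}\Big),
\end{equation}
so that $\m_H(\Sigma_r)=m(r)$. Furthermore, $J\equiv0$ and
\begin{equation}\label{eq-mu}
r^2\mu\ \ge\ \beta-1+2m'-\frac\alpha2\,V\,(rs')^2.
\end{equation}
On any interval where $s\equiv1$ we have $r^2\mu=2m'$.
\end{lem}

\begin{proof}
Let $t$ be the distance to $\partial M$, so that $dt=dr/\sqrt V$ and $\nu=\partial_t=\sqrt V\partial_r$. The second fundamental form of $\Sigma_r$ is $A=\sqrt V(r\sigma_r+\frac12r^2\sigma_r')$. Since $\sigma_r'$ is trace-free,
\[
H=\frac{2\sqrt V}{r},\qquad |A|^2=\frac{2V}{r^2}+\frac V4|\sigma_r'|_{\sigma_r}^2,\qquad \partial_tH=\frac{V'}{r}-\frac{2V}{r^2}.
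\]
The tensor $K$ has eigenvalue $x'$ along $\nu$ and eigenvalue $x/r$ on $T\Sigma_r$. This gives \eqref{eq-leaves} and $\omega^\perp=0$, and by \eqref{eq-cond} the data at $r=r_o$ are the prescribed ones.

The Gauss equation and the identity $\partial_tH=-|A|^2-\mathrm{Ric}(\nu,\nu)$ give
\[
R_g=\frac{2\kappa_{\sigma_r}}{r^2}-2\partial_tH-H^2-|A|^2
=\frac{2}{r^2}\big(\kappa_{\sigma_r}-(rV)'\big)-\frac V4|\sigma_r'|_{\sigma_r}^2,
\]
while
\[
(\tr_gK)^2-|K|^2=\frac{4xx'}{r}+\frac{2x^2}{r^2}=\frac{2}{r^2}(rx^2)'.
\]
Adding these and using $rV-rx^2=r-2m$, we find
\[
r^2\mu=\kappa_{\sigma_r}-1+2m'-\frac{r^2V}{8}|\sigma_r'|_{\sigma_r}^2.
\]
Now \eqref{eq-mu} follows from $\kappa_{\sigma_r}\ge\beta$ and $|\sigma_r'|_{\sigma_r}^2\le4\alpha(s')^2$. Where $s\equiv1$, we have $\kappa_{\sigma_r}=1$ and $\sigma_r'=0$.

Finally, for functions $a,b$ of $t$ we have $\dive_g(a\,dt^2+b\,r^2\sigma_r)=\big(\partial_ta+(a-b)H\big)dt$, because $\nabla_\nu\nu=0$ and $\dive_g\nu=H$. The tensor $K-(\tr_gK)g$ has this form with $a=-2x/r$ and $a-b=x'-x/r$. Since $\partial_ta=-H(x'-x/r)$, we obtain $J=0$.
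\end{proof}

\begin{lem}\label{lem-untrapped}
Every closed surface $S\neq\partial M$ in the initial data set \eqref{eq-ansatz} has a point at which $H_S>|P_S|$ with respect to one of its unit normals. In particular, $S$ is not weakly trapped.
\end{lem}

\begin{proof}
Let $p$ be a maximum point of $t$ on $S$. Then $r(p)>r_o$, and $S$ is tangent at $p$ to the leaf through $p$, so $P_S=P$ there. Taking $\nu$ as the normal of $S$ at $p$, we have
\[
0\ge\Delta_St=\tr_S\nabla^2t-H_S=H-H_S .
\]
By \eqref{eq-leaves} and $2m<r$, it follows that $H_S\ge H>|P|=|P_S|$ at $p$.
\end{proof}

If $S$ encloses $\partial M$, the normal used here is the outward one. Thus enclosing surfaces with $H+P\le0$ everywhere, or $H-P\le0$ everywhere, are excluded as well.

\section{Extensions of Bartnik data}\label{sec-ext}

\subsection{The construction}\label{ssec-main}

Theorem \ref{thm-A} is the following statement for any one value of $\lambda$, for instance $\lambda=\beta/2$.

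\begin{thm}\label{thm-main}
Let $0<\lambda<\beta$ and define
\[
\ell=\sqrt{\frac{\alpha\max\{\lambda,q\}}{2(\beta-\lambda)}},\qquad
m_\lambda=\m_o+\frac{r_o}{2}(1-\lambda)(e^\ell-1)\ \ge\ \m_o.
\]
For every $m_\infty>m_\lambda$, the data $(\Sigma,\gamma,H_o,P_o,0)$ have a smooth extension that satisfies the DEC, contains no weakly trapped surface other than possibly $\partial M$, and agrees outside of a compact set with the time-symmetric Schwarzschild data of mass $m_\infty$.
\end{thm}

\begin{proof}
Choose $r_1>r_oe^\ell$ such that $\m_o+\frac12(1-\lambda)(r_1-r_o)<m_\infty$. We use \eqref{eq-ansatz} with smooth functions $m,s,x$ chosen as follows.
\begin{enumerate}
\item[(i)] Let $m(r_o)=\m_o$ and $2m'=(1-\lambda)\chi$, where $\chi\colon[r_o,\infty)\to[0,1]$ has compact support and equals $1$ on $[r_o,r_1]$. By the choice of $r_1$, we can adjust $\int\chi$ so that $m=m_\infty$ for large $r$.
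\item[(ii)] Let $s$ increase from $0$ to $1$, with $\supp s'\subset(r_o,r_1)$ and $\ell\,rs'\le1$. This is possible because $\int_{r_o}^{r_1}dr/r>\ell$.
\item[(iii)] Let $x(r_o)=\frac12r_oP_o$, with $x$ supported so close to $r_o$ that it vanishes on $\supp s'$.
\end{enumerate}
By (i) and \eqref{eq-q},
\[
r-2m\ge qr_o+\lambda(r-r_o),\qquad\text{with equality on }[r_o,r_1].
\]
Thus \eqref{eq-cond} holds, and Lemmas \ref{lem-constraints} and \ref{lem-untrapped} apply. On $\supp s'$ we have $x=0$, and so
\[
V=q\,\frac{r_o}{r}+\lambda\Big(1-\frac{r_o}{r}\Big)\le\max\{\lambda,q\}.
\]
Therefore \eqref{eq-mu} and (ii) give
\[
r^2\mu\ge(\beta-\lambda)\big(1-(\ell\,rs')^2\big)\ge0\qquad\text{on }[r_o,r_1].
\]
On $[r_1,\infty)$ we have $s\equiv1$ and $r^2\mu=2m'\ge0$. As $J=0$, the DEC holds everywhere. For large $r$, we have $K=0$ and $g=(1-2m_\infty/r)^{-1}dr^2+r^2\sigma_r$, where $\sigma_r$ is a fixed round metric of area $4\pi$.
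\end{proof}

\begin{rem}\label{rem-asymptotics}
The energy estimate used only that $x$ vanishes on $\supp s'$, so $x$ may be chosen freely on $[r_1,\infty)$. This yields the general Schwarzschild ends of \cite{MW}. Indeed, suppose that $s\equiv1$ and $m\equiv m_\infty$ on an interval, and put $f=1-2m_\infty/r>0$. In the Schwarzschild spacetime $-f\,dT^2+f^{-1}dr^2+r^2\sigma_r$, consider the graph with $dT/dr=x/(f\sqrt V)$. Its induced metric is $g$ and its future unit normal is $n=f^{-1}\sqrt V\partial_T+x\partial_r$. By symmetry its second fundamental form is diagonal, with tangential eigenvalue $n(r)/r=x/r$. The radial eigenvalue is then determined by $J=0$, as $H>0$, and so it equals $x'$. Thus the graph carries exactly the data \eqref{eq-ansatz}.
\end{rem}

\subsection{Extensions with a prescribed profile}\label{ssec-profile}

This subsection is not needed for Theorems \ref{thm-A} and \ref{thm-B}. The proof of \cite[Theorem 4.12]{MW} gives slightly more than its statement, since the profile is prescribed on all of $M$. This is used there to find extensions with $\tr_gK$ constant. We obtain the same refinement, with one integral condition in place of the growth and monotonicity hypotheses of \cite{MW}.

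\begin{thm}\label{thm-profile}
Let $x$ be a smooth function on $[r_o,\infty)$ with $x(r_o)=\frac12r_oP_o$ and
\begin{equation}\label{eq-integral}
\int_{r_o}^\infty\frac{dr}{r|x(r)|}>\sqrt{\frac{\alpha}{2\beta}},
\end{equation}
where the integral may be infinite. Then there is an extension \eqref{eq-ansatz} with profile $x$ that satisfies the DEC and contains no weakly trapped surface other than possibly $\partial M$. Outside of a compact set, it is a spherically symmetric graph in a Schwarzschild spacetime of mass greater than $\m_o$.
\end{thm}

\begin{proof}
By monotone convergence there are $\lambda\in(0,\beta)$ and $r_o<a<r_1$ with
\[
\int_a^{r_1}\frac{dr}{r\sqrt{\lambda+x^2}}>\sqrt{\frac{\alpha}{2(\beta-\lambda)}}.
\]
So we can let $s$ increase from $0$ to $1$ with $\supp s'\subset(a,r_1)$ and $\frac\alpha2(\lambda+x^2)(rs')^2\le\beta-\lambda$. Let $\chi\colon[r_o,\infty)\to[0,1]$ be a compactly supported cut-off function equal to $1$ on $[r_o,r_1]$, and let $\eta\ge0$ be a bump function of integral $1$ supported in $(r_o,a)$. Define $m$ by
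\[
m(r_o)=\m_o,\qquad 2m'=(1-\lambda)\chi+qr_o\eta .
\]
Then $r-2m\ge\lambda(r-r_o)$, with equality on $[a,r_1]$. Hence \eqref{eq-cond} holds, and $V\le\lambda+x^2$ on $\supp s'$. Now \eqref{eq-mu} gives $\mu\ge0$ on $[r_o,r_1]$, and $r^2\mu=2m'\ge0$ beyond $r_1$. The remaining claims follow from Lemmas \ref{lem-constraints} and \ref{lem-untrapped} and Remark \ref{rem-asymptotics}.
\end{proof}

\begin{rem}
The hypotheses of \cite[Theorem 4.12]{MW} imply \eqref{eq-integral}. The profile there is $x=D\bar x$, where $|\bar x|\le L_1+L_2r$ and $D=r_oP_o/(2\bar x(r_o))$. If $L_2=0$, then $x$ is bounded and the integral diverges. If $L_2>0$, the bound assumed on $P_o^2$ implies $D^2<\beta/(1+\alpha E)$, where
\[
E=e^{2L_2}r_o^2+L_2^{-2}(e^{L_2}-1)^2L_1^2\ \ge\ L_2^2r_o^2+L_1^2\ \ge\ \tfrac12(L_1+L_2r_o)^2 .
\]
Then $|x|\le|D|\sqrt{2E}\,r/r_o$, so the integral is at least $(2D^2E)^{-1/2}>\sqrt{\alpha/(2\beta)}$.

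The profiles $x=c_1r+c_2r^{-2}$ give $\tr_gK\equiv3c_1$, as in \cite[Corollary 4.15]{MW}. For $c_1=0$ the integral diverges. Hence all data as in Theorem \ref{thm-A} have an admissible extension with $\tr_gK\equiv0$.
\end{rem}

\section{Estimating the Bartnik mass}\label{sec-mass}

\begin{thm}\label{thm-mass}
If $q\le\lambda<\beta$, then
\[
\m_B\le\m_o+\frac{r_o}{2}(1-\lambda)\left(\exp\sqrt{\frac{\alpha\lambda}{2(\beta-\lambda)}}-1\right).
\]
\end{thm}

\begin{proof}
For $\lambda>0$ the right-hand side is $m_\lambda$, and $m_\lambda\ge\m_o>0$ because $q<1$. The extensions of Theorem \ref{thm-main} are admissible, and their ADM mass is any given $m_\infty>m_\lambda$. The case $\lambda=q=0$ follows by letting $\lambda\downarrow0$.
\end{proof}

\begin{cor}\label{cor-mass}
If $\frac14r_o^2H_o^2<\beta/(1+\alpha)$, then
\[
\m_B\le\m_o+\frac{H_or_o^2\sqrt\alpha\,(4-H_o^2r_o^2)}{8\sqrt{4\beta-(1+\alpha)H_o^2r_o^2}}.
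\]
If $\frac14r_o^2\cH_o^2<\beta/(1+\alpha)$, then
\[
\m_B\le\left(1+\sqrt{\frac{\alpha r_o^2\cH_o^2}{4\beta-(1+\alpha)r_o^2\cH_o^2}}\,\right)\m_o .
\]
\end{cor}

\begin{proof}
Let $q\le\lambda<\beta/(1+\alpha)$, so that $y=\sqrt{\alpha\lambda/(\beta-\lambda)}<1$. From $e^{-z}\ge1-z$ and $y+\sqrt{1-y^2}\le\sqrt2$ we get
\[
e^{y/\sqrt2}-1\le\frac{y}{\sqrt2-y}\le\frac{y}{\sqrt{1-y^2}}=\sqrt{\frac{\alpha\lambda}{\beta-(1+\alpha)\lambda}}.
\]
Insert this in Theorem \ref{thm-mass}. Taking $\lambda=\frac14r_o^2H_o^2$ gives the first estimate. Taking $\lambda=q$ gives the second, since $\frac12r_o(1-q)=\m_o$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar89} R.~Bartnik, \emph{New definition of quasilocal mass}, Phys. Rev. Lett. \textbf{62} (1989), 2346--2348.

\bibitem{CCMM} A.~J. Cabrera Pacheco, C.~Cederbaum, S.~McCormick and P.~Miao, \emph{Asymptotically flat extensions of CMC Bartnik data}, Classical Quantum Gravity \textbf{34} (2017), 105001.

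\bibitem{CW} A.~J. Cabrera Pacheco and M.~Wolff, \emph{Families of non time-symmetric initial data sets and Penrose-like energy inequalities}, arXiv:2310.13547.

\bibitem{CM} A.~Chau and A.~Martens, \emph{On the Bartnik mass of non-negatively curved CMC spheres}, arXiv:2102.03632.

\bibitem{Lin} M.~Lin, Ph.D. thesis, 2024, as described in \cite{MW}.

\bibitem{MS} C.~Mantoulidis and R.~Schoen, \emph{On the Bartnik mass of apparent horizons}, Classical Quantum Gravity \textbf{32} (2015), 205002.

\bibitem{MW} S.~McCormick and M.~Wolff, \emph{Extensions of spacetime Bartnik data and estimates for the Bartnik mass outside of time-symmetry}, arXiv:2602.13096.

\bibitem{MP} P.~Miao and A.~Piubello, \emph{Estimates of the Bartnik mass}, arXiv:2303.13633.

\bibitem{MWX} P.~Miao, Y.~Wang and N.~Xie, \emph{On Hawking mass and Bartnik mass of CMC surfaces}, arXiv:1809.04056.

\bibitem{MX18} P.~Miao and N.~Xie, \emph{On compact $3$-manifolds with nonnegative scalar curvature with a CMC boundary component}, Trans. Amer. Math. Soc. \textbf{370} (2018), 5887--5906.

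\bibitem{MX19} P.~Miao and N.~Xie, \emph{Bartnik mass via vacuum extensions}, arXiv:1907.02039.

\bibitem{MiSh} C.~W. Misner and D.~H. Sharp, \emph{Relativistic equations for adiabatic, spherically symmetric gravitational collapse}, Phys. Rev. \textbf{136} (1964), B571--B576.

\bibitem{Mos} J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{SWWZ} Y.~Shi, W.~Wang, G.~Wei and J.~Zhu, \emph{On the fill-in of nonnegative scalar curvature metrics}, arXiv:1907.12173.

\end{thebibliography}

\end{document}
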